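# Simple 2-representations and exact module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple 2-representations of a Krull–Schmidt 2-category with adjoints whose apex satisfies a mild finiteness condition. They correspond to the indecomposable exact module categories over a finite tensor category attached to the apex. This covers every locally weakly fiat 2-category, in every characteristic, without strong regularity. We show that the published theorem that strongly regular cells have only cell 2-representations is false in every positive characteristic, and we prove a sharp replacement. We also give a criterion for the tensor category to be fusion.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$.

### Previous results

- Mazorchuk and Miemietz state that every simple transitive 2-representation of a strongly regular weakly fiat 2-category is a cell 2-representation [MM5, Theorem 18], [MM6]. Macpherson [Mac, Theorem 4.33] extends this to *locally* weakly fiat 2-categories, which may have countably many objects. No restriction on $p$ is made, and the statement is repeated in the survey [Mi].
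- For general fiat 2-categories the classification reduces to one diagonal $H$-cell [MMMZ, MMMTZ1]. If the Duflo involution is a separable Frobenius algebra, it reduces further to a fusion category. This gives the finiteness theorem for Soergel bimodules in characteristic zero [MMMTZ2].
- Mackaay, Miemietz and Vaz [MMV] extend these reductions, under technical conditions, to Hom-finite bicategories with countably many indecomposables. Their last step again requires separability.
- Links with non-semisimple finite tensor categories are developed in [St, CSZ, DS].

### Setting

A *KS category* is an essentially small additive $k$-linear category in which every object is a finite direct sum of objects whose endomorphism algebras are local with residue field $k$. Its morphism spaces may be infinite-dimensional. Every Hom-finite idempotent complete additive category is KS.

Let $\mathscr C$ be a $k$-linear 2-category whose hom-categories are KS and in which every 1-morphism $G$ has adjoints ${}^*G\dashv G\dashv G^*$. A *2-representation* is a $k$-linear pseudofunctor from $\mathscr C$ to KS categories. It is *simple* (or simple transitive) if it is nonzero and has no nonzero proper $\mathscr C$-stable ideal. We write $\operatorname{Hom}_{\mathscr C}$ for the category of linear strong transformations and modifications.

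Write $X\Subset Y$ if $X$ is isomorphic to a direct summand of $Y$. For indecomposables, $F\le_LF'$ means that $F'\Subset GF$ for some $G$. The right and two-sided preorders $\le_R,\le_J$ are analogous, and the equivalence classes are the *cells*.

A two-sided cell $\mathcal J$ is *regular* if its left cells are pairwise incomparable. It is *strongly regular* if, in addition, each of its left cells meets each of its right cells in one element. A 2-representation has *apex* $\mathcal J$ if the indecomposables acting nontrivially are exactly those $\le_J\mathcal J$.

**Definition.** A two-sided cell $\mathcal J$ has *finite type* if, for some $F\in\mathcal J$, only finitely many members of $\mathcal J$ occur as summands of the 1-morphisms $F^*GF$, with $G$ arbitrary.

Such a cell may be infinite. Every strongly regular cell has finite type.

Let $\mathcal L$ be a left cell with source $\mathtt i$, and put $\mathbf P=\mathscr C(\mathtt i,-)$. Since endomorphism algebras of indecomposables are local, $\mathbf P$ has a largest stable ideal $I$ containing no $\mathrm{id}_F$ with $F\in\mathcal L$. The *cell 2-representation* $\mathbf C_{\mathcal L}$ is the additive closure of $\mathcal L$ in $\mathbf P/I$. Put
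$$\mathcal H=\mathcal L\cap\mathcal L^*,\qquad \mathcal T_{\mathcal L}=\operatorname{End}_{\mathscr C}(\mathbf C_{\mathcal L}).$$

### Results

**Theorem A.** *Let $\mathcal J$ have finite type and let $\mathcal L\subseteq\mathcal J$ be a left cell.*

1. *Every simple 2-representation with apex $\mathcal J$ is Hom-finite.*
2. *$\mathcal T_{\mathcal L}$ is a finite tensor category with $|\mathcal H|$ simple objects.*
3. *The 2-functor $\operatorname{Hom}_{\mathscr C}(\mathbf C_{\mathcal L},-)$ is a biequivalence from simple 2-representations with apex $\mathcal J$ to indecomposable exact right $\mathcal T_{\mathcal L}$-module categories.*

If $\mathscr C$ is locally weakly fiat, this classifies **all** its simple 2-representations (Lemma 2.1). Every finite tensor category occurs as some $\mathcal T_{\mathcal L}$ (Section 8).

**Theorem B.**

1. *Let $\mathcal J$ be strongly regular, let $\mathcal H=\{H\}$, and let $m\geq1$ be the multiplicity of $H$ in $HH$. The length $q$ of the indecomposable projective of $\mathcal T_{\mathcal L}$ divides $m$. It is $1$ if $p=0$ and a power of $p$ otherwise. In particular, if $m\ne0$ in $k$, then $\mathbf C_{\mathcal L}$ is the only simple 2-representation with apex $\mathcal J$.*
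2. *Let $p>0$ divide $m$. There is a strongly regular fiat 2-category with two indecomposable 1-morphisms $\mathbb 1,H$, with $HH\cong H^{\oplus m}$, which has a simple 2-representation that is not a cell 2-representation. For $m=p^2$ it can be chosen to have infinitely many.*

Part 2 disproves [Mac, Theorem 4.33] and [MM5, Theorem 18] for every $p>0$. Part 1 proves them for $p=0$, and applies to a strongly regular apex with no finiteness assumption on $\mathscr C$. If a strongly regular cell contains an identity 1-morphism, as in the Kac–Moody application of [Mac], one can take $m=1$, so uniqueness holds for all $p$.

Section 5 shows that, for $\mathcal J$ of finite type, exactly one $D\in\mathcal L$ admits a 2-morphism $D\to\mathbb 1_{\mathtt i}$ outside $I$. This is the *Duflo element* (cf. [MM1]). Let $k\mathcal H$ be the algebra with basis $\mathcal H$ whose product is composition, with summands outside $\mathcal J$ discarded.

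**Theorem C.** *In the setting of Theorem A, assume that:*

1. *$(-)^{**}$ is isomorphic to the identity as a linear functor on $\mathscr C(\mathtt i,\mathtt i)$, and $D^*\cong D$;*
2. *either $k\mathcal H$ has an identity element, or the split Grothendieck algebra $k\otimes K_0(\mathscr C(\mathtt i,\mathtt i))$ is finite-dimensional and semisimple.*

*Then $\mathcal T_{\mathcal L}$ is a fusion category. If $p=0$, there are only finitely many simple 2-representations with apex $\mathcal J$, up to equivalence.*

Unlike the reductions in [MMMTZ2, MMV], Theorem A assumes no separability, involutive duality or Hom-finiteness. It does not cover the infinite $H$-cells treated in [MMV]. For finitary $\mathscr C$ it may overlap with the Morita theory of [DS] and the double centraliser theorem of [MMMTZ1]; our proof uses neither.

### Facts used about tensor categories

Let $\mathcal T$ be a finite tensor category. A finite module category is *exact* if projectives of $\mathcal T$ send all its objects to projectives. Write ${}_A\mathcal T$ for the category of left modules over an algebra $A\in\mathcal T$.

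- **(T1)** Module functors out of an exact module category are exact. Each indecomposable exact right module category is equivalent to some ${}_A\mathcal T$, with $A$ simple as an $A$-bimodule. For any algebra $A$, evaluation at $A$ identifies right exact module functors ${}_A\mathcal T\to\mathcal N$ with right $A$-modules in $\mathcal N$. See [EO, §3], [EGNO, Chapter 7].
- **(T2)** If all Frobenius–Perron dimensions are integers, then $\mathcal T$ is the representation category of a finite-dimensional quasi-Hopf algebra [EO, Proposition 2.6].
- **(T3)** If $(-)^{**}\cong\mathrm{Id}$ as additive functors and the Cartan matrix is invertible over $k$, then $\mathcal T$ is semisimple [EO, Theorem 2.16, after Lorenz].
- **(T4)** If $p=0$, a fusion category has finitely many indecomposable exact module categories [EGNO, §9.1].

## 2. Cells of finite type

We suppress coherence isomorphisms and use three elementary facts.

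- The stable ideal generated by $f$ consists of the sums of morphisms $a\circ Gf\circ b$. Hence a simple 2-representation is *transitive*: if $n\neq0$, every object is a summand of some $Gn$.
- A morphism $Gn\to n'$ lies in a stable ideal if and only if its mate $n\to G^*n'$ does.
- We have $G\Subset GG^*G$ and $G\Subset G\,{}^*G\,G$. Taking adjoints preserves two-sided cells and interchanges $\le_L$ and $\le_R$.

**Lemma 2.1.** *If each $\mathscr C(\mathtt i,\mathtt i)$ has finitely many indecomposables, then every two-sided cell has finite type and every simple 2-representation $\mathbf N$ has an apex.*

*Proof.* The first claim is clear. Choose $\mathtt i$ with $\mathbf N(\mathtt i)\ne0$, and let $F$ be $\le_J$-maximal among the indecomposables of $\mathscr C(\mathtt i,\mathtt i)$ acting nontrivially. Suppose an indecomposable $G$ acts nontrivially. By transitivity, so does some $G_1GG_2F\in\mathscr C(\mathtt i,\mathtt i)$, and hence so does an indecomposable summand $F'$ of it. Then $G\le_JF'\sim_JF$. ∎

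In Sections 2–7, fix $\mathcal J$ of finite type. Factor out the 2-ideal generated by the identities of indecomposables not $\le_J\mathcal J$. This preserves all hypotheses and does not change the 2-representations with apex $\mathcal J$. **We may thus assume that $\mathcal J$ is the greatest two-sided cell.**

**Lemma 2.2.** *The cell $\mathcal J$ is regular. For a left cell $\mathcal L\subseteq\mathcal J$ and $F\in\mathcal L$, the set $\mathcal H$ is finite and consists of the indecomposable summands of all $F^*GF$. Left multiplication by $E=\bigoplus_{H\in\mathcal H}H$ on $\mathbb R\mathcal H$ has a strictly positive matrix.*

For finitary 2-categories, regularity is due to [KM].

*Proof.* Let $U(F)$ be the set of indecomposable summands of all $F^*GF$. If $F'\Subset G_1FG_2$, each member of $U(F')$ is a summand of $G_2^*KG_2$ for some $K\in U(F)$. So $U(F)$ is finite for every $F\in\mathcal J$.

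If $F\le_LF'$, then $U(F')\subseteq U(F)$. Also $U(F')$ meets the left cell of $F'$, because $F'\Subset F'(F'^*F')$. Hence only finitely many left cells lie above a given one, and $\mathcal J$ contains a maximal left cell $\mathcal L$. We prove the assertions for such an $\mathcal L$, and then show that every left cell in $\mathcal J$ is maximal.

By maximality, $\operatorname{add}\mathcal L$ is closed under left composition and $\operatorname{add}\mathcal L^*$ under right composition. Thus $U(F)\subseteq\mathcal H$ for $F\in\mathcal L$. Conversely, $H\in\mathcal H$ is a summand of some $F^*G_1$ and of some $G_2F$, so $H\Subset HH^*H\Subset F^*G_1H^*G_2F$.

For $K\in\mathcal L^*$ put $Z(K)=\{K'\in\mathcal L^*:K\le_LK'\}$. If $K'\in\mathcal L^*$ and $K'\Subset GK$, then
$$K'\Subset(K'\,{}^*K'\,G\,K\,{}^*K)\,K,$$
and the bracket lies in $\operatorname{add}\mathcal H$. Hence $Z(K)$ is the finite set of indecomposable summands of $EK$. Since $Z(H)=\mathcal H$ for $H\in\mathcal H$, the matrix of $E$ is strictly positive.

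The Perron–Frobenius theorem gives $\lambda>0$, a vector $r=\sum r_HH$ with all $r_H>0$, and a functional $\varphi$ positive on $\mathcal H$, such that
$$Er=\lambda r,\qquad\varphi(E\,\cdot)=\lambda\varphi.\tag{1}$$

Let $K'\in Z(K)$. The spaces $\mathbb RZ(K')\subseteq\mathbb RZ(K)$ are $E$-stable. The vector $\xi=rK$ is strictly positive on $Z(K)$ and satisfies $E\xi=\lambda\xi$. The functional
$$\psi(y)=\sum_{Y\in Z(K)}\varphi(y\,{}^*Y)$$
is positive on $Z(K)$ and satisfies $\psi(E\,\cdot)=\lambda\psi$. Let $\pi$ be the coordinate projection onto $\mathbb RZ(K')$, and put $\xi'=\pi\xi$ and $\xi''=\xi-\xi'$. Then
$$\lambda\psi(\xi')=\psi(\pi E\xi)=\lambda\psi(\xi')+\psi(\pi E\xi''),$$
so $\pi E\xi''=0$. As $K'\Subset EK$, this forces $K\in Z(K')$. Thus $\le_L$-comparable members of $\mathcal L^*$ are left equivalent.

Finally, let $G\le_LG'$ in $\mathcal J$. From $G\Subset G_1F^*G_2$ we get $K\in\mathcal L^*$ with $K\le_LG$. From $F\Subset G_3G'G_4$ we get $F^*G_3G'\ne0$, and hence $K'\in\mathcal L^*$ with $G'\le_LK'$. Then $K\sim_LK'$, so $G\sim_LG'$. ∎

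Now fix a left cell $\mathcal L\subseteq\mathcal J$ and $F\colon\mathtt i\to\mathtt j$ in $\mathcal L$. Keep the notation $E,r,\lambda$, and write $\mathbf M=\mathbf C_{\mathcal L}$ and $\mathcal T=\mathcal T_{\mathcal L}$. For an indecomposable $G$ with source $\mathtt i$, we have $\mathrm{id}_G\in I$ exactly when $G\not\le_LF$. So regularity gives
$$\mathrm{id}_G\in I\quad\text{for all }G\in\mathcal J\setminus\mathcal L\text{ with source }\mathtt i.\tag{2}$$

A proper stable ideal of $\operatorname{add}\mathcal L$ generates a stable ideal of $\mathbf P$ not containing $\mathrm{id}_F$, so it lies in $I$. Hence $\mathbf M$ is simple. Its apex is $\mathcal J$ because $F^*F\ne0$.

## 3. Projectivity

Let $\mathbf N$ be a 2-representation. A *presheaf* is a contravariant linear functor from some $\mathbf N(\mathtt l)$ to vector spaces. Call it *finite-valued* if all its values are finite-dimensional. The formula
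$$(GX)(n)=X({}^*G\,n)$$
defines an action of $\mathscr C$ on presheaves by exact functors preserving direct sums. It extends the action on $\mathbf N$, which we identify with the representable presheaves.

Since the categories are KS, finitely generated presheaves have representable projective covers. The simple presheaves are the tops $S_n$ of the indecomposables $n$. We have $S_n(n)=k$, and $S_n$ vanishes on all other indecomposables. If $X(n)\ne0$, then $S_n$ is a subquotient of $X$. Also,
$$GS_n\ne0\iff n\Subset{}^*G\,n'\text{ for some }n'.\tag{3}$$

The next proof adapts the Perron–Frobenius argument of [KMMZ] from the finitary case.

**Proposition 3.1.** *Let $\mathbf N$ be simple with apex $\mathcal J$, and let $G\in\mathcal J$.*

(a) *Only finitely many indecomposables occur as summands of the objects $Gn$, as $n$ varies.*

(b) *If $X$ is finitely generated or finite-valued, then $GX$ is representable.*

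(c) *$\mathbf N$ is Hom-finite.*

*Proof.* (a) Let $V$ be the nonempty set of indecomposable summands of all $F^*n$. Then $Hn\in\operatorname{add}V$ for $H\in\mathcal H$. For $v\in V$, adjunction gives $Fv\ne0$. By transitivity, every member of $V$ is a summand of some $F^*G'Fv$, and hence of $Ev$. Thus $V$ is finite, and $E$ acts on $\mathbb RV$ by a strictly positive matrix. Since $G\Subset G_1F^*G_2$, (a) follows.

(b) Let $u$ be a positive left Perron–Frobenius eigenvector of $E$ on $\mathbb RV$. Its eigenvalue is $\lambda$, since $rv$ is a positive eigenvector for $\lambda$. If a presheaf $Y$ has projective cover $n\in\operatorname{add}V$, put $t(Y)=u(n)$. For any epimorphism $n'\to Y$ with $n'\in\operatorname{add}V$ we have $t(Y)\le u(n')$, with equality exactly for projective covers.

First let $X$ be a presheaf on $\mathbf N(\mathtt i)$ as in (b), and let $H\in\mathcal H$. Then $HX$ is a quotient of a direct sum of members of $V$. It is finitely generated: in the finite-valued case, it is generated by its values on the finite set $V$. Take a projective cover $\pi_H\colon n_H\to HX$, so that $n_H\in\operatorname{add}V$. The epimorphism $E\pi_H$ gives
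$$t(EHX)\le u(En_H)=\lambda\,t(HX).$$

The function $K\mapsto t(KX)$ is additive on $\operatorname{add}\mathcal H$. So (1) gives
$$\sum_H r_H\,t(EHX)=\lambda\sum_H r_H\,t(HX).$$
All the inequalities are therefore equalities. Thus $K\pi_H$ is a projective cover for every $K\in\operatorname{add}\mathcal H$.

Suppose $f\colon n\to n_H$ is nonzero and $\pi_Hf=0$. Then $Kf$ is radical for all $K\in\operatorname{add}\mathcal H$. Choose $n'$ with $n_H\Subset F^*n'$. Adjunction shows that $Ff\ne0$, so by simplicity
$$\mathrm{id}_{n'}=\sum_s a_s\circ G_sFf\circ b_s.$$
Apply $F^*$. Since $F^*G_sF\in\operatorname{add}\mathcal H$, the identity of $F^*n'\ne0$ is radical, a contradiction. Hence $\pi_H$ is an isomorphism.

In general $G\Subset G_1HG_2$, and applying this case to $G_2X$ proves (b).

(c) By (3), some simple presheaf $S$ is not killed by $\mathcal J$. By (b) and transitivity, every object of $\mathbf N$ is a summand of $G_1S$ for some $G_1\in\operatorname{add}\mathcal J$. For $G_1,G_2\in\operatorname{add}\mathcal J$, the space
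$$\operatorname{Hom}(G_1S,G_2S)\cong\operatorname{Hom}({}^*G_2G_1S,S)$$
is a value of $S$ by (b), so it is finite-dimensional. ∎

This proves Theorem A(1). It also gives, for $G\in\mathcal J$ and finite-valued $X$, the identity
$$[GX]=\sum_{n\text{ indecomposable}}\dim X(n)\,[GS_n]\tag{4}$$
in the split Grothendieck group. Indeed, only finitely many $GS_n$ are nonzero, by (3) and (a). Both sides are additive on short exact sequences, by (b). They agree on simples, and both vanish if $X$ vanishes at those finitely many $n$. Induction on the total dimension of $X$ at those $n$ proves (4).

## 4. Morphisms between simple 2-representations

**Proposition 4.1.** *Let $\mathbf N,\mathbf N'$ be simple with apex $\mathcal J$.*

(a) *Every morphism from $\mathbf N$ to the finite-valued presheaves on $\mathbf N'$ takes values in $\mathbf N'$. The category $\operatorname{Hom}_{\mathscr C}(\mathbf N,\mathbf N')$ is abelian, and its short exact sequences are the objectwise split ones. In particular, composition is biexact.*

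(b) *Every nonzero morphism $\mathbf N\to\mathbf N'$ is faithful, and $\mathrm{Id}_{\mathbf N}$ is a simple object.*

(c) *Every morphism $\Phi\colon\mathbf N\to\mathbf N'$ has adjoint morphisms ${}^*\Phi\dashv\Phi\dashv\Phi^*$.*

*Proof.* (a) Every $n$ is a summand of $Gn_0$ with $G\in\operatorname{add}\mathcal J$. So $\Phi n\Subset G\Phi n_0$ is representable by Proposition 3.1. Morphisms into finite-valued presheaves form an abelian category with objectwise kernels and cokernels, because $\mathscr C$ acts exactly. All values are projective, so short exact sequences split objectwise.

(b) The kernel of a morphism is a stable ideal, which gives the first claim. A nonzero subobject of $\mathrm{Id}$ therefore assigns to each indecomposable $n$ a nonzero summand of $n$, so it equals $\mathrm{Id}$.

(c) Put $\Psi n'=\operatorname{Hom}(\Phi-,n')$, a finite-valued presheaf. We have
$$\operatorname{Hom}(\Phi n,Gn')\cong\operatorname{Hom}({}^*G\,\Phi n,n')\cong\operatorname{Hom}(\Phi\,{}^*G\,n,n'),$$
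that is, $\Psi G\cong G\Psi$. As in (a), all $\Psi n'$ are representable, so $\Psi$ is a right adjoint functor. The isomorphisms just found are the mates of the structure maps of $\Phi$. They therefore make $\Phi\dashv\Psi$ an adjunction of morphisms of 2-representations (doctrinal adjunction [Ke]).

For left adjoints, reverse the 2-morphisms of $\mathscr C$ and pass to opposite categories. The cell $\mathcal J$ still has finite type, because ${}^*F\,GF\cong{}^*(F^*G^*F)$. ∎

We extend $\Phi$ to presheaves by $\Phi X=X\circ{}^*\Phi$. This extension is exact, preserves finite-valued presheaves, and commutes with the action of $\mathscr C$.

## 5. A universal property of the cell 2-representation

Let $\mathbf N$ be simple with apex $\mathcal J$. Say that $I$ *kills* a presheaf $X$ on $\mathbf N(\mathtt i)$ if $\alpha_X=0$ for all $\alpha\in I$. By exactness of the action, this property passes to subquotients.

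**Lemma 5.1.** *If $S$ is a simple presheaf with $FS\ne0$, then $I$ kills $S$.*

*Proof.* Both $I$ and the annihilator of $S$ are stable ideals of $\mathbf P$. Taking mates, as in [Co], it suffices to treat $\alpha\colon\mathbb 1_{\mathtt i}\to G$ in $I$.

Suppose $\alpha_S\ne0$. Then $\alpha_S$ is a monomorphism. So is $\eta_S$, where $\eta\colon\mathbb 1_{\mathtt i}\to F^*F$ is the unit. Put
$$K=F^*FGF^*F\in\operatorname{add}\mathcal H,\qquad
\beta=(F^*FG\eta)\circ(F^*F\alpha)\circ\eta\colon\mathbb 1_{\mathtt i}\to K.$$
Then $\beta\in I$, and $\beta_S$ is a monomorphism. For $s\ge1$, the 2-morphism $K^s\beta\colon K^s\to K^{s+1}$ lies in $I$, so it is a radical morphism of $\operatorname{add}\mathcal H$. Evaluated at $S$, these form an infinite chain of monomorphisms starting at $KS\ne0$.

However, $\operatorname{End}(ES)$ is finite-dimensional by Proposition 3.1, so the image of $\operatorname{rad}\operatorname{End}(E)$ in it is nilpotent. Hence all sufficiently long composites of radical morphisms of $\operatorname{add}\mathcal H$ vanish at $S$. This is a contradiction. ∎

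Let $\mathbf N^I$ be the category of finite-valued presheaves on $\mathbf N(\mathtt i)$ killed by $I$.

**Proposition 5.2.** *The category $\mathbf N^I$ is a nonzero finite abelian category whose simple objects are the $S_n$ with $FS_n\ne0$. The functor*
$$\mathrm{ev}\colon\mathbf N^I\to\operatorname{Hom}_{\mathscr C}(\mathbf M,\mathbf N),\qquad X\mapsto(G\mapsto GX),$$
*is an equivalence.*

*Proof.* We first show that, for any presheaf $Z$,
$$I\text{ kills }Z\text{ and }FZ=0\quad\Longrightarrow\quad Z=0.\tag{5}$$
The members of $\mathcal L$ kill $Z$ because $F$ does. The other members of $\mathcal J$ kill it by (2). Every object of $\mathbf N(\mathtt i)$ is a summand of some ${}^*G\,n$ with $G\in\operatorname{add}\mathcal J$, so $Z=0$.

*Finiteness.* The set $W=\{n:FS_n\ne0\}$ is finite and nonempty, by (3) and Proposition 3.1(a). By (5), objects of $\mathbf N^I$ vanish on indecomposables outside $W$. Presheaves with this vanishing property are the modules over a quotient of the finite-dimensional algebra $\operatorname{End}(\bigoplus_{n\in W}n)$.

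So restriction to $\operatorname{add}W$ identifies $\mathbf N^I$ with a full subcategory of the finite-dimensional modules over this algebra, closed under subquotients and finite sums. It contains all simples by Lemma 5.1. Such a subcategory is the module category of a quotient algebra.

*Full faithfulness.* Faithfulness follows by applying (5) to images. Let $\varepsilon\colon Q={}^*FF\to\mathbb 1_{\mathtt i}$ be the counit. Since $F\varepsilon$ is a split epimorphism, (5) shows that $\varepsilon_X$ is an epimorphism whenever $I$ kills $X$.

Let $\theta\colon\mathrm{ev}X\to\mathrm{ev}Y$ be a modification. For $G\in\operatorname{add}\mathcal L$,
$$G(\varepsilon_Y\theta_Q)=(G\varepsilon)_Y\,\theta_{GQ}=\theta_G\circ G(\varepsilon_X).\tag{6}$$
Taking $G=F$ shows that $F$ kills the subobject $\varepsilon_Y\theta_Q(\ker\varepsilon_X)$ of $Y$. This subobject is zero by (5). Thus $\varepsilon_Y\theta_Q=f\varepsilon_X$ for some $f\colon X\to Y$, and (6) gives $\theta_G=Gf$.

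*Essential surjectivity.* Let $S_0$ be the restriction of $\operatorname{Hom}_{\mathbf P/I}(-,\mathbb 1_{\mathtt i})$ to $\mathbf M(\mathtt i)$. Adjunction identifies $GS_0$ with the restriction of $\operatorname{Hom}_{\mathbf P/I}(-,G)$, naturally in $G\in\mathbf P$ and compatibly with composition. Hence $I$ kills $S_0$. It is a quotient of $QS_0\cong Q$, so it is finite-valued, and $\mathrm{ev}S_0\cong\mathrm{Id}_{\mathbf M}$.

For any $\Phi\colon\mathbf M\to\mathbf N$ we now have $\Phi S_0\in\mathbf N^I$ and
$$\mathrm{ev}(\Phi S_0)\cong\Phi\circ\mathrm{ev}S_0\cong\Phi.\qquad∎$$

Take $\mathbf N=\mathbf M$. By (3), $W$ consists of the indecomposable summands of all ${}^*F\,GF$. By Lemma 2.2 this is the set $\mathcal D={}^*\mathcal H$. Together with Proposition 4.1, this proves Theorem A(2). Moreover,
$$\mathcal T\longrightarrow\mathbf M^I,\qquad\Phi\mapsto\Phi S_0,\tag{7}$$
is an equivalence of left $\mathcal T$-module categories. Since $\mathrm{Id}_{\mathbf M}$ is simple, $S_0\cong S_D$ for a unique $D\in\mathcal D$. This $D$ is the Duflo element.

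## 6. Proof of Theorem A(3)

Write $\Theta\mathbf N=\operatorname{Hom}_{\mathscr C}(\mathbf M,\mathbf N)$. By Proposition 5.2 it is a nonzero finite right $\mathcal T$-module category.

**Exactness and indecomposability.** For $\Phi\in\Theta\mathbf N$ and projective $\Pi\in\mathcal T$, the functor $\operatorname{Hom}(\Phi\Pi,-)\cong\operatorname{Hom}(\Pi,\Phi^*-)$ is exact. So $\Theta\mathbf N$ is exact. If $\Phi,\Psi\ne0$, then $\Phi^*\Psi\ne0$ by Proposition 4.1(b). Hence the counit $\Phi(\Phi^*\Psi)\to\Psi$ is nonzero, and $\Theta\mathbf N$ is indecomposable.

**Equivalence on hom-categories.** Choose $0\ne\Phi\in\Theta\mathbf N$ and consider the algebra $A=\Phi^*\Phi$ in $\mathcal T$. By Proposition 4.1, the functors
$$\Phi^*\circ-\colon\Theta\mathbf N\to\mathcal T,\qquad
-\circ\Phi\colon\operatorname{Hom}_{\mathscr C}(\mathbf N,\mathbf N')\to\Theta\mathbf N'$$
are exact and faithful. Their left adjoints are $\Phi\circ-$ and $-\circ\Phi^*$. Beck's monadicity theorem gives equivalences
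$$\Theta\mathbf N\simeq{}_A\mathcal T,\qquad
\operatorname{Hom}_{\mathscr C}(\mathbf N,\mathbf N')\simeq(\Theta\mathbf N')_A.\tag{8}$$
The first is $\mathcal T$-linear and sends $\Phi$ to $A$. The second factors as
$$\operatorname{Hom}_{\mathscr C}(\mathbf N,\mathbf N')\xrightarrow{\ \Theta\ }\operatorname{Fun}_{\mathcal T}(\Theta\mathbf N,\Theta\mathbf N')\xrightarrow{\text{evaluate at }\Phi}(\Theta\mathbf N')_A.$$
The last arrow is an equivalence by (T1), hence so is the first.

**Essential surjectivity.** By (T1), it suffices to realise ${}_A\mathcal T$ for an algebra $A$ that is simple as a bimodule. Such an $A$ is a monad on $\mathbf M$ in the 2-category of 2-representations. So $\mathscr C$ acts on its Kleisli categories, which have the objects of $\mathbf M$ and morphism spaces $\operatorname{Hom}_{\mathbf M}(n,An')$.

Let $\mathbf N$ be their idempotent completion. It is Hom-finite, hence KS. The free functor $\Phi\colon\mathbf M\to\mathbf N$ is a morphism with a right adjoint, and $\Phi^*\Phi=A$. It is nonzero, hence faithful, so $\mathbf N$ has apex $\mathcal J$.

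To prove that $\mathbf N$ is simple, we pass from stable ideals to ideals of $A$, as in [MMMZ, CSZ]. Let $\mathfrak a\ne0$ be a stable ideal of $\mathbf N$. Define a subpresheaf $A'n\subseteq An$ by
$$(A'n)(n')=\mathfrak a(\Phi n',\Phi n).$$
Since $\mathfrak a$ is closed under mates, $A'Gn=GA'n$ inside $AGn\cong GAn$. By Proposition 4.1(a), $A'$ is a nonzero subobject $\iota\colon A'\to A$ in $\mathcal T$.

Let $\mu$ be the multiplication of $A$. The maps
$$\mu_n\circ A(\iota_n)\colon AA'n\to An,\qquad
\mu_n\circ\iota_{An}\colon A'An\to An$$
are Kleisli composites having $\iota_n$, respectively $\iota_{An}$, as a factor. They therefore lie in $\mathfrak a$, and so factor through $A'n$. Thus $A'$ is a two-sided ideal, and $A'=A$. It follows that $\mathfrak a$ is everything.

Hence $\mathbf N$ is simple, and $\Theta\mathbf N\simeq{}_A\mathcal T$ by (8). ∎

## 7. Proofs of Theorems B(1) and C

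Both proofs compare the Cartan matrices of $\mathbf M$ and $\mathcal T$. Index the simples of $\mathcal T$ by $\mathcal D$, using (7).

**Lemma 7.1.** *For $G\in\mathbf M(\mathtt i)$, the vector $(\dim\operatorname{Hom}_{\mathbf M}(D',G))_{D'\in\mathcal D}$ is the vector of composition multiplicities of a projective object of $\mathcal T$.*

*Proof.* The action of $\mathcal T$ commutes with ${}^*F$, so it preserves $\operatorname{add}\mathcal D\subseteq\mathbf M(\mathtt i)$. Hence $\mathcal T$ acts exactly on the category $\mathcal K$ of finite-valued presheaves on $\operatorname{add}\mathcal D$. By Section 5, restriction identifies $\mathbf M^I\simeq\mathcal T$ with a full $\mathcal T$-stable subcategory $\mathcal K_0\subseteq\mathcal K$. This subcategory contains all simples and is closed under subquotients and finite sums.

Let $\tau Y$ be the largest subobject of $Y\in\mathcal K$ lying in $\mathcal K_0$. For $\Phi\in\mathcal T$, clearly $\Phi\tau Y\subseteq\tau\Phi Y$. The mate ${}^*\Phi(\tau\Phi Y)\to Y$ has image in $\tau Y$, which gives the reverse inclusion. So $\tau$ commutes with $\mathcal T$.

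Let $\Pi\to\mathrm{Id}$ be a projective cover in $\mathcal T$, and suppose $Y\Subset\Pi Y'$. Then $\tau Y\Subset\Pi\tau Y'$ is projective in $\mathcal K_0$, and $Y/\tau Y\Subset\Pi(Y'/\tau Y')$. Also $\tau Y\ne0$ if $Y\ne0$. By induction on length, $Y$ is filtered by projectives of $\mathcal K_0$.

Finally, $\Pi G\to G$ splits by Proposition 4.1(a), so this applies to the restriction of $\operatorname{Hom}_{\mathbf M}(-,G)$. ∎

**Proof of Theorem B(1).** Here $D={}^*H$, so $DD\cong D^{\oplus m}$. Since $H\cong HS_0$,
$$\dim\operatorname{Hom}_{\mathbf M}(D,H)=\dim S_0({}^*H\,D)=m.\tag{9}$$
Lemma 7.1 gives $q\mid m$.

The unit is the only simple object of $\mathcal T$. By (T2), $\mathcal T$ is the representation category of a local quasi-Hopf algebra $\Lambda$ of dimension $q$. Its radical $\mathfrak m$ is the kernel of the counit, so
$$\Delta(a)-a\otimes1-1\otimes a\in\mathfrak m\otimes\mathfrak m\qquad(a\in\mathfrak m).$$
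Thus $\Delta$ induces a coproduct on $\operatorname{gr}_{\mathfrak m}\Lambda$ for which the degree-one generators are primitive. It is coassociative, since this can be checked on generators.

By Milnor–Moore [MiMo, Theorems 5.18 and 6.11], applied with degrees doubled, a connected primitively generated Hopf algebra is an enveloping algebra if $p=0$ and a restricted enveloping algebra if $p>0$. So $q=1$ in the first case, and $q$ is a power of $p$ in the second.

If $m\ne0$ in $k$, it follows that $q=1$ and $\mathcal T\simeq\mathrm{vec}$. This category has only one indecomposable exact module category. Apply Theorem A. ∎

**Proof of Theorem C.** We verify the two hypotheses of (T3).

*Double duals.* Let $S$ be the simple presheaf on $\mathscr C(\mathtt i,\mathtt i)$ supported at $D$. It induces $S_0$ on $\mathbf M(\mathtt i)$. Write $(-)^\vee$ for the linear dual. The presheaf $K\mapsto S({}^*K)^\vee$ is simple and supported at $D^*\cong D$, so it is isomorphic to $S$. Therefore, naturally in $G,G'\in\mathbf M(\mathtt i)$,
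$$\operatorname{Hom}_{\mathbf M}(G,G')\cong S({}^*G'\,G)\cong S({}^*G\;{}^{**}G')^\vee\cong S({}^*G\,G')^\vee\cong\operatorname{Hom}_{\mathbf M}(G',G)^\vee.$$
For $\Phi\in\mathcal T$ this gives
$$\operatorname{Hom}(G,\Phi^*G')\cong\operatorname{Hom}(G',\Phi G)^\vee\cong\operatorname{Hom}({}^*\Phi G',G)^\vee\cong\operatorname{Hom}(G,{}^*\Phi G').$$
So $\Phi^*\cong{}^*\Phi$ as functors on $\mathbf M(\mathtt i)$, naturally in $\Phi$. Consequently
$$\Phi^{**}S_0=S_0\circ\Phi^*\cong S_0\circ{}^*\Phi=\Phi S_0.$$
By (7), $(-)^{**}\cong\mathrm{Id}$ as linear functors on $\mathcal T$.

*The Cartan matrix.* Consider the square matrix $\Gamma=(\dim\operatorname{Hom}_{\mathbf M}(n,G))_{n,G}$ over $k$, indexed as follows.

- If $k\mathcal H$ has an identity, take $n\in\mathcal D$ and $G\in\mathcal H$. If $\Gamma y=0$, then (4) gives $k\mathcal H\cdot y=0$. Hence $y=0$.
- In the semisimple case, let $n$ and $G$ range over $\mathcal L\cap\mathscr C(\mathtt i,\mathtt i)$. If $\Gamma y=0$, then by (4) the span of $\mathcal J\cap\mathscr C(\mathtt i,\mathtt i)$ annihilates $y$. This span contains $y$, and it has an identity because it is an ideal of a semisimple algebra. Hence $y=0$.

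In both cases $\Gamma$ is invertible, so its rows indexed by $\mathcal D$ are independent. The vectors of Lemma 7.1 therefore span $k^{\mathcal D}$, and the Cartan matrix of $\mathcal T$ is invertible over $k$.

By (T3), $\mathcal T$ is fusion. The last claim follows from (T4) and Theorem A. ∎

**Remark.** The condition $D^*\cong D$ holds if $\mathscr C$ has a duality that reverses 2-morphisms, preserves composition, and fixes all 1-morphisms up to isomorphism. Such a duality preserves $I$. So $D$ is also the only member of $\mathcal L$ receiving a 2-morphism from $\mathbb 1_{\mathtt i}$ outside $I$. The mate of $D\to\mathbb 1_{\mathtt i}$ is such a 2-morphism to $D^*\in\mathcal H$.

For example, take the diagrammatic Hecke category [EW] of a finite Coxeter group, modulo invariants of positive degree and with the grading forgotten. It is pivotal, flipping diagrams is such a duality, and its Grothendieck ring is the group ring. If $p$ does not divide the order of the group, Theorem C attaches a fusion category to each of its left cells.

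## 8. Examples and proof of Theorem B(2)

We regard monoidal categories as one-object 2-categories, strictifying them and their module categories as usual.

**Every finite tensor category occurs.** Let $\mathcal E$ be a finite tensor category, and let $\mathscr C\subseteq\mathcal E$ be the additive closure of the unit and the projectives. The indecomposable projectives form a single left cell $\mathcal L$, which is also a two-sided cell.

If $f\ne0$ and $P\ne0$ is projective, the image of $P\otimes f$ is nonzero, projective and injective. Its identity therefore factors through $P\otimes f$. Hence $I=0$ and $\mathbf C_{\mathcal L}=\operatorname{Proj}\mathcal E$. By Proposition 5.2, $X\mapsto-\otimes X$ identifies $\mathcal E$, with its tensor product reversed, with $\mathcal T_{\mathcal L}$.

**Counterexamples.** Let $p>0$. Let $B$ be the Hopf algebra $k[x]/(x^p)$ or $k[x,y]/(x^p,y^p)$, with primitive generators, and let $R=k[z]/(z^a)$. Consider $R$-bimodules with a commuting $B$-action, under $\otimes_R$. Let $\mathscr C$ be the additive closure of
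$$\mathbb 1=R\quad\text{(trivial $B$-action)},\qquad H=R\otimes B\otimes R.$$

Both objects are indecomposable, being cyclic modules over a local algebra. We have $HH\cong H^{\oplus m}$ with $m=a\dim B$. Since $R$ is symmetric and $B$ is cocommutative, duality is an involution with $H^*\cong H$. So $\mathscr C$ is fiat. Its cells $\{\mathbb 1\}$ and $\{H\}$ are strongly regular.

Forgetting the $B$-action gives a 2-representation on $R\text{-proj}$ with apex $\{H\}$. It is simple: for $f\ne0$, the map $Hf=\mathrm{id}_{R\otimes B}\otimes_kf$ is a nonzero matrix of scalars. Its indecomposable object has an endomorphism algebra of dimension $a$. By (9), the corresponding dimension in $\mathbf C_{\{H\}}$ is $m>a$. So it is not a cell 2-representation. Taking $B=k[x]/(x^p)$ gives every multiple $m$ of $p$.

For $a=1$ this can be checked without our general theory: the cell 2-representation is $B\text{-proj}$, and the other one is $\mathrm{vec}$. The step that fails in the earlier proofs is 2-fullness, [MM3, Theorem 9] and [Mac, Proposition 4.27]. Here $\operatorname{Hom}_{\mathscr C}(H,\mathbb 1)$ has dimension $1$, whereas the natural transformations $H\otimes-\to\mathrm{Id}$ on $B\text{-mod}$ form a space of dimension $\dim B$.

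**An infinite family.** Take $a=1$ and $B=k[x,y]/(x^p,y^p)$. For $c\in k$, consider the standard twist (cf. [Ge])
$$\sigma_c=\sum_{s=0}^{p-1}\frac{c^s}{s!}\,x^s\otimes y^s.$$
Because $x^p=y^p=0$, it satisfies
$$(\Delta\otimes\mathrm{id})\sigma_c=\sigma_c^{13}\sigma_c^{23},\qquad(\mathrm{id}\otimes\Delta)\sigma_c=\sigma_c^{12}\sigma_c^{13}.$$
So $\sigma_c$ is a monoidal structure on the forgetful functor. It defines a simple 2-representation $\mathbf N_c$ on $\mathrm{vec}$ with apex $\{H\}$, which is again not a cell 2-representation.

An equivalence $\mathbf N_c\simeq\mathbf N_{c'}$ is given by a natural automorphism of the forgetful functor. This is a unit $b\in B$ with $\sigma_{c'}=\sigma_c\,\Delta(b)(b\otimes b)^{-1}$. The last factor is symmetric and $B$ is commutative, so $\sigma_c(\sigma_c^{21})^{-1}$ is an invariant of $\mathbf N_c$. Its coefficient of $x\otimes y$ is $c$. The $\mathbf N_c$ are therefore pairwise inequivalent. ∎

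## References

- [Co] K. Coulembier, *Tensor ideals, Deligne categories and invariant theory*, arXiv:1712.06248.
- [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
- [DS] T. Décoppet, M. Stroiński, *Finite pre-tensor categories that are Morita equivalent to finite tensor categories*, arXiv:2604.10753.
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004).
- [EW] B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016).
- [Ge] S. Gelaki, *Module categories over affine group schemes*, Quantum Topol. 6 (2015).
- [Ke] G. M. Kelly, *Doctrinal adjunction*, Lecture Notes in Math. 420 (1974).
- [KM] T. Kildetoft, V. Mazorchuk, *Special modules over positively based algebras*, Doc. Math. 21 (2016).
- [KMMZ] T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann, *Simple transitive 2-representations of small quotients of Soergel bimodules*, Trans. AMS 371 (2019).
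- [Mac] J. Macpherson, *Extension of the 2-representation theory of finitary 2-categories to locally (graded) finitary 2-categories*, arXiv:2012.03863.
- [Mi] V. Miemietz, *Categorification in representation theory*, arXiv:2608.19830.
- [MiMo] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [MM1] V. Mazorchuk, V. Miemietz, *Cell 2-representations of finitary 2-categories*, arXiv:1011.3322.
- [MM3] V. Mazorchuk, V. Miemietz, *Endomorphisms of cell 2-representations*, IMRN (2016).
- [MM5] V. Mazorchuk, V. Miemietz, *Transitive 2-representations of finitary 2-categories*, arXiv:1404.7589.
- [MM6] V. Mazorchuk, V. Miemietz, *Isotypic faithful 2-representations of $\mathcal J$-simple fiat 2-categories*, arXiv:1408.6102.
- [MMMZ] M. Mackaay, V. Mazorchuk, V. Miemietz, X. Zhang, *Analogues of centralizer subalgebras for fiat 2-categories and their 2-representations*, arXiv:1802.02078.
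- [MMMTZ1] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer, X. Zhang, *Finitary birepresentations of finitary bicategories*, arXiv:2008.01658.
- [MMMTZ2] The same authors, *Simple transitive 2-representations of Soergel bimodules for finite Coxeter types*, arXiv:1906.11468.
- [MMV] M. Mackaay, V. Miemietz, P. Vaz, *Almost finitary birepresentation theory and applications to affine Soergel bimodules*, arXiv:2604.20604.
- [St] M. Stroiński, *Identity in the presence of adjunction*, arXiv:2401.09892.
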